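\documentclass[12pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Ann{\operatorname{Ann}}
\def\Coker{\operatorname{Coker}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\un}{\underline}
\newcommand{\F}{\mathcal F}
\newcommand{\ha}{I_{\mathcal F,M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Parametric Characterization of\\
Sequentially Generalized Cohen-Macaulay Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of N. T. Cuong and D. T. Cuong says that a finitely generated module
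over a Noetherian local ring is sequentially generalized Cohen-Macaulay exactly
when a certain difference between a length and a sum of multiplicities is
constant on the powers of some good system of parameters. We give a short proof,
valid over every Noetherian local ring, which uses neither dd-sequences nor the
dimension filtration. It rests on one inclusion between colon modules. We also
recover their finite criterion and their formula for the constant.
\end{abstract}

\section{Introduction}
Consider a finitely generated module $M$ of dimension $d$ over a Noetherian
local ring $(R,\fm)$, and a system of parameters $\un x=(x_1,\ldots,x_d)$ of
$M$. The difference $\ell(M/\un xM)-e(\un x;M)$ vanishes precisely when $M$ is
Cohen-Macaulay. The modules for which it stays bounded as $\un x$ varies are the
generalized Cohen-Macaulay modules of Cuong, Schenzel and Trung \cite{cst}.
Modules of both kinds are equidimensional. Components of different dimensions
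are allowed in the sequentially Cohen-Macaulay modules of Stanley \cite{st} and
Schenzel \cite{sch}, which are filtered by Cohen-Macaulay modules of increasing
dimensions. Taking generalized Cohen-Macaulay quotients instead, Cuong and Nhan
\cite{cn} arrived at the sequentially generalized Cohen-Macaulay modules.

To recognize these modules numerically, N. T. Cuong and D. T. Cuong
\cite{cc1,cc2} attach to a filtration $\F: M_0\subset\ldots\subset M_t=M$ with
increasing dimensions $d_j=\dim M_j$, and to a system of parameters which is
good with respect to $\F$, the number
$$\ha(\un x)=\ell(M/\un xM)-\sum_{j=0}^te(x_1,\ldots,x_{d_j};M_j).$$
Their main theorem \cite[Theorem 5.2]{cc2} is the equivalence of three
conditions: $M$ is sequentially generalized Cohen-Macaulay; for some $\F$ the
supremum $I_\F(M)$ of these numbers is finite; for some $\F$ and some $\un x$
the function $\ha(x_1^{n_1},\ldots,x_d^{n_d})$ is constant. Our purpose is to
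give a simpler proof.

The difficulty lies in passing from the last condition to the first. The proof
in \cite{cc2} applies induction to $M/x_dM$. It must show that the dimension
filtration of $M$ induces that of $M/x_dM$ up to finite length, which takes a
separate double induction \cite[Lemma 5.1]{cc2}. It must then lift the
conclusion back to $M$ by means of \cite[Lemma 4.2]{cc2}. These steps depend on
the theories of dd-sequences and of p-standard systems of parameters. For the
dimension filtration, and for $R$ a quotient of a Cohen-Macaulay ring, the
implication also follows from a later theorem of Cuong, Cuong and Truong
\cite[Theorem 1.2]{cct}. Its proof reduces by localization to the
characterization of sequentially Cohen-Macaulay modules in \cite{cc1}, and so
relies on dd-sequences again. Other characterizations, by Hilbert coefficients
and by sequential f-sequences, are given in \cite{clt} and \cite{ln}.

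We apply induction to a submodule instead, so that nothing has to be lifted.
Replace $x_d$ by a high power and put $U=0:_Mx_d$. We show directly that $M/U$
is generalized Cohen-Macaulay. One exact sequence then carries the numerical
hypothesis over to $U$. The main step is the inclusion
\begin{equation*}\tag{*}
\fm^cx_d^{i-1}\big((x_{i+1}^{n_{i+1}},\ldots,x_d^{n_d})M:x_i^{n_i}\big)
\subseteq(x_{i+1}^{n_{i+1}},\ldots,x_{d-1}^{n_{d-1}},x_d^{n_d+i-1})M
\end{equation*}
for $0<i<d$, with $c$ independent of the exponents (Lemma \ref{key}). The power
of $x_d$ by which we multiply on the left reappears in the last generator on
the right. This is what allows us to cancel it in $M/U$.

Section 2 fixes the notation and lists the classical facts that we quote. The
three properties of good systems of parameters that we need are proved there.

Section 3 contains the proofs of (*) and of the main theorem
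(Theorem \ref{main}), followed by the finite criterion \cite[Theorem 5.5]{cc2}.

Section 4 is not needed for the main theorem. It gives a short derivation of
the formula \cite[Theorem 4.3]{cc2} for $I_\F(M)$.

\section{Preliminary}
From now on $(R,\fm)$ is an arbitrary commutative Noetherian local ring, and
$M\neq0$ is a finitely generated $R$-module with $\dim M=d$. We agree that
$\dim 0=-\infty$. For a tuple $\un n=(n_1,\ldots,n_d)$ of positive integers and
a system of parameters $\un x$ of $M$ we write
$$\un x(\un n)=(x_1^{n_1},\ldots,x_d^{n_d}),\qquad
\fq_i(\un n)=(x_{i+1}^{n_{i+1}},\ldots,x_d^{n_d})R\quad(0\leqslant i\leqslant d).$$
Thus $\fq_d(\un n)=0$, and $\fq_i(\un n)$ does not depend on $n_1,\ldots,n_i$.

\begin{remark}\label{facts}
The following facts about a finitely generated module $L$ are classical. See
\cite[Sections 1.6, 3.5, 4.7]{bh} for (i), (ii) and \cite{cst,sv} for (iii).

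(i) If $y_1,\ldots,y_i\in\fm$ and $L/(y_1,\ldots,y_i)L$ has finite length, then
$e(y_1,\ldots,y_i;L)$ lies between $0$ and this length, and it vanishes exactly
when $\dim L<i$. It is additive on short exact sequences, and it is multiplied
by $k$ when one $y_j$ is replaced by $y_j^k$. It equals $\ell(L)$ for $i=0$, and
for $i>0$
$$e(y_1,\ldots,y_i;L)=e(y_1,\ldots,y_{i-1};L/y_iL)-e(y_1,\ldots,y_{i-1};0:_Ly_i).$$

(ii) Koszul homology does not depend on the order of the elements, and there are
exact sequences
$$H_j(\un y;L)\longrightarrow H_j(\un y,u;L)\longrightarrow
(0:u)_{H_{j-1}(\un y;L)}\longrightarrow0.$$
In particular, $(\un yL:u)/\un yL$ is a quotient of $H_1(\un y,u;L)$. If
$y_1,\ldots,y_s$ is a system of parameters of $L$, then $H^{s-j}_\fm(L)$ is a
direct limit of the modules $H_j(y_1^k,\ldots,y_s^k;L)$, and it is Artinian.

(iii) Let $s=\dim L$. The module $L$ is {\it generalized Cohen-Macaulay} if the
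supremum $I(L)$ of $\ell(L/\un yL)-e(\un y;L)$ over its systems of parameters is
finite. This is equivalent to $\ell(H^j_\fm(L))<\infty$ for all $j<s$. In this
case every system of parameters $\un y$ of $L$ satisfies
$$\ell(H_1(\un y;L))\leqslant\sum_{j=0}^{s-1}\binom{s}{j+1}\ell(H^j_\fm(L)),$$
as one reads off from $H_1(\un y;L)\simeq H^{s-1}(\un y;L)$ and the spectral
sequence $H^p(\un y;H^q_\fm(L))\Rightarrow H^{p+q}(\un y;L)$. In Section 4 we
also use that any part $\un y'$ of a system of parameters of such a module is a
filter regular sequence, so that $H_1(\un y';L)$ has finite length.
\end{remark}

\begin{definition}[\cite{cc1,cc2,cn}]
Let $\F:M_0\subset M_1\subset\ldots\subset M_t=M$, $t\geqslant0$, be a chain of
submodules and $d_j=\dim M_j$. It satisfies the {\it dimension condition} if
$d_0<\ldots<d_t$. Assume this.

(1) $\F$ is a {\it generalized Cohen-Macaulay filtration} if $\ell(M_0)<\infty$
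and all $M_j/M_{j-1}$ are generalized Cohen-Macaulay. A module admitting such a
filtration is {\it sequentially generalized Cohen-Macaulay}.

(2) A system of parameters $\un x$ of $M$ is {\it good} with respect to $\F$ if
each nonzero $M_j$ meets $(x_{d_j+1},\ldots,x_d)M$ in zero. The supremum of
$\ha(\un x)$ over all such $\un x$ is denoted by $I_\F(M)$.
\end{definition}

All filtrations below satisfy the dimension condition. It is convenient to index
them by dimension. For $0\leqslant i\leqslant d$, let $F_i$ be the largest
member of $\F$ of dimension at most $i$, or $0$ if there is none. Then $\un x$
is good if and only if
$$F_i\cap(x_{i+1},\ldots,x_d)M=0\quad\text{for all } i.$$
In this case $x_{i+1},\ldots,x_d$ annihilate $F_i$, and every $\un x(\un n)$ is
good as well. Since $e(x_1,\ldots,x_i;F_i)=0$ unless $\dim F_i=i$, we have
\begin{equation}\label{def}
\ha(\un x(\un n))=\ell(M/\un x(\un n)M)-\sum_{i=0}^dn_1\cdots n_i\,e(x_1,\ldots,x_i;F_i).
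\end{equation}

The first lemma is a form of the Auslander-Buchsbaum formula
\cite[Corollary 4.3]{ab}. For the dimension filtration, both the formula and the
way we use it in (ii) occur in \cite[Section 5]{cct}.

\begin{lemma}\label{ab}
Let $\un x$ be good with respect to $\F$, and for $1\leqslant i\leqslant d$ put
$$C_i(\un n)=\big(\fq_i(\un n)M:x_i^{n_i}\big)\big/\big(\fq_i(\un n)M+F_{i-1}\big).$$
\begin{itemize}
\item[(i)] $\ha(\un x(\un n))=\sum_{i=1}^dn_1\cdots n_{i-1}\,
e(x_1,\ldots,x_{i-1};C_i(\un n))\geqslant0$.
\item[(ii)] If $d>0$ and this function is bounded, then for every $\un n$ we have
$\ha(\un x(\un n))=\ell(C_1(\un n))$ and $\dim C_i(\un n)<i-1$ for $i\geqslant2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $y_i=x_i^{n_i}$ and $P_i=M/\fq_i(\un n)M$. Summing the equalities
$$e(y_1,\ldots,y_{i-1};P_{i-1})-e(y_1,\ldots,y_i;P_i)=e(y_1,\ldots,y_{i-1};0:_{P_i}y_i)$$
over $i=1,\ldots,d$ gives $\ell(M/\un yM)-e(\un y;M)$ on the left. As $\un x$ is
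good, $F_{i-1}$ embeds in $0:_{P_i}y_i$, with cokernel $C_i(\un n)$. So (i)
follows from additivity and (\ref{def}). For $i\geqslant2$ the module
$C_i(\un n)$ does not depend on $n_1$. If the sum is bounded, letting $n_1$ grow
shows that $e(x_1,\ldots,x_{i-1};C_i(\un n))=0$, which gives (ii).
\end{proof}

The next lemma is from \cite[Section 2]{cc1}. We include a proof. Its first part
takes powers of Schenzel's distinguished parameters \cite{sch}, as is done in
\cite{clt}.

\begin{lemma}\label{mono}
Good systems of parameters with respect to $\F$ exist. For each of them,
$\ha(\un x(\un n))$ is non-decreasing in every $n_j$.
\end{lemma}
\begin{proof}
For $i>0$, no prime $\fp$ with $\dim R/\fp=i$ contains $\fm\cap\Ann F_{i-1}$. By
prime avoidance we can therefore choose $x_d,\ldots,x_1$ in turn with
$x_i\in\fm\cap\Ann F_{i-1}$ and $\dim M/(x_i,\ldots,x_d)M=i-1$. The Artin-Rees
Lemma gives $F_i\cap(x_{i+1},\ldots,x_d)^kM=0$ for large $k$, so
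$(x_1^k,\ldots,x_d^k)$ is good.

Now let $\un x$ be any good system of parameters. Fix all exponents except
$k=n_j$, and put $Q=M/(x_l^{n_l}:l\neq j)M$. Since
$\ell(Q/x_j^kQ)=k\,e(x_j;Q)+\ell(0:_Qx_j^k)$, formula (\ref{def}) reads
\begin{equation}\label{one}
\ha(\un x(\un n))=\alpha k+\beta+\ell(0:_Qx_j^k)
\end{equation}
with $\alpha,\beta$ independent of $k$. The last term is non-decreasing and
eventually constant. As the left side is non-negative for all $k$, we get
$\alpha\geqslant0$, and the assertion follows.
\end{proof}

\section{Parametric characterizations}
In this section we prove the main theorem. Until its statement we assume that
$d>0$, that $\un x$ is good with respect to $\F$, and that $\ha(\un x(\un n))$
is bounded. We fix an integer $c$ such that
$$\ha(\un x(\un n))+\ell(F_0)\leqslant c\quad\text{for all }\un n.$$
Put $z=x_d$ and $\eps=(0,\ldots,0,1)$. Then for $i<d$,
\begin{equation}\label{shift}
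zF_i=0\qquad\text{and}\qquad z\,\fq_i(\un n)\subseteq\fq_i(\un n+\eps).
\end{equation}

We start with the inclusion (*). Its proof uses the unmixed components of the
modules $M/\fq_i(\un n)M$, which are studied for special systems of parameters
in \cite{cq}. The device of removing parameters by Krull's Intersection Theorem
is taken from \cite{cc1,cc2}.

\begin{lemma}\label{key}
For $0<i<d$ and all $\un n$,
$$\fm^cz^{i-1}\big(\fq_i(\un n)M:x_i^{n_i}\big)\subseteq\fq_i(\un n+(i-1)\eps)M.$$
\end{lemma}
\begin{proof}
Let $W_i(\un n)/\fq_i(\un n)M$ be the largest submodule of $M/\fq_i(\un n)M$ of
dimension less than $i$. Then $\fq_i(\un n)M:x_i^{n_i}\subseteq W_i(\un n)$,
because a subquotient of $M$ killed by $\fq_{i-1}(\un n)$ has dimension less
than $i$. We prove the inclusion for $W_i(\un n)$.

The module $W_1(\un n)/\fq_1(\un n)M$ has finite length and does not depend on
$n_1$. Taking $n_1$ so large that $x_1^{n_1}$ kills it, we see from
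Lemma \ref{ab}(ii) that its length is at most
$\ell(C_1(\un n))+\ell(F_0)\leqslant c$. Hence for all $\un n$,
\begin{equation}\label{base}
\fm^cW_1(\un n)\subseteq\fq_1(\un n)M.
\end{equation}

Next we claim that for $1<i<d$ and all $\un n$,
\begin{equation}\label{step}
zW_i(\un n)\subseteq W_{i-1}(\un n+\eps).
\end{equation}
This means that $zW_i(\un n)_\fp\subseteq\fq_{i-1}(\un n+\eps)M_\fp$ for every
prime $\fp$ with $\dim R/\fp\geqslant i-1$. If $x_i\notin\fp$, the right side is
$M_\fp$. Let $x_i\in\fp$. Since $W_i(\un n)/\fq_i(\un n)M$ has dimension at most
$i-1$, its localization at $\fp$ has finite length, and so is killed by some
$x_i^k$. Therefore
$$W_i(\un n)_\fp\subseteq\big(\fq_i(\un n)M:x_i^k\big)_\fp
=\big(\fq_i(\un n)M+F_{i-1}\big)_\fp,$$
where the equality is Lemma \ref{ab}(ii) with $n_i$ replaced by $k$. Multiplying
by $z$ and using (\ref{shift}) proves the claim.

Applying (\ref{step}) $i-1$ times and then (\ref{base}), we obtain
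$$\fm^cz^{i-1}W_i(\un n)\subseteq
(x_2^{n_2},\ldots,x_i^{n_i})M+\fq_i(\un n+(i-1)\eps)M.$$
Only the first summand on the right depends on $n_2,\ldots,n_i$. We let these
exponents grow, and Krull's Intersection Theorem removes that summand.
\end{proof}

We now cancel the power of $z$. The passage from annihilators of colon modules
to annihilators of Koszul homology and local cohomology is a familiar one, see
\cite{sch2}.

\begin{proposition}\label{top}
Suppose that $U=0:_Mz$ equals $0:_Mz^2$. Then $N=M/U$ is a generalized
Cohen-Macaulay module of dimension $d$.
\end{proposition}
\begin{proof}
Since $zU=0$, we have $\dim U<d=\dim N$. Write $y_j=x_j^{n_j}$. We show by
descending induction on $i=d,\ldots,1$ that there is an integer $r$ with
\begin{equation}\label{koszul}
\fm^rH_j(y_i,\ldots,y_d;N)=0\quad\text{for all }j>0\text{ and all }\un n.
\end{equation}
For $i=d$ this holds because $z$ is $N$-regular. Let $i<d$, let $r$ be an
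integer that works for $i+1$, and put $J=(y_{i+1},\ldots,y_{d-1})R$.

Take $a\in M$ whose class $\bar a$ lies in $\fq_i(\un n)N:y_i$. Multiplying
$y_ia\in\fq_i(\un n)M+U$ by $z$ gives $za\in\fq_i(\un n+\eps)M:y_i$. By
Lemma \ref{key} for $\un n+\eps$,
$$\fm^cz^ia\subseteq JM+z^iy_dM,\qquad\text{and hence}\qquad
\fm^c\bar a\subseteq y_dN+(JN:z^i).$$
Now $(JN:z^i)/JN$ is a quotient of $H_1(y_{i+1},\ldots,y_{d-1},z^i;N)$, which is
killed by $\fm^r$ by the inductive hypothesis with $n_d=i$. Thus
$\fm^{r+c}\bar a\subseteq\fq_i(\un n)N$. So for every $j>0$ the right term of
the exact sequence
$$H_j(y_{i+1},\ldots,y_d;N)\longrightarrow H_j(y_i,\ldots,y_d;N)
\longrightarrow(0:y_i)_{H_{j-1}(y_{i+1},\ldots,y_d;N)}$$
is killed by $\fm^{r+c}$: we have just shown this for $j=1$, and for $j>1$ it is
the inductive hypothesis. The left term is killed by $\fm^r$, so $2r+c$ works
for $i$.

Take $i=1$ in (\ref{koszul}) and pass to the direct limit. The Artinian modules
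$H^j_\fm(N)$, $j<d$, are killed by a power of $\fm$, so they have finite length.
\end{proof}

The equivalence of (i), (ii) and (iii) below is \cite[Theorem 5.2]{cc2}.
Condition (iv) is the form suited to our induction.

\begin{theorem}\label{main}
For a finitely generated module $M$ over a Noetherian local ring, the following
conditions are equivalent, where $\F$ denotes a filtration of $M$ satisfying the
dimension condition.
\begin{itemize}
\item[(i)] $M$ is sequentially generalized Cohen-Macaulay.
\item[(ii)] $I_\F(M)<\infty$ for some $\F$.
\item[(iii)] For some $\F$ and some system of parameters $\un x$ which is good
with respect to $\F$, the function $\ha(\un x(\un n))$ is constant on all tuples
of positive integers.
\item[(iv)] For some such $\F$ and $\un x$, the function $\ha(\un x(\un n))$ is
bounded.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$. We follow \cite[Proposition 4.1]{cc2}. Let $\F$ be a
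generalized Cohen-Macaulay filtration, $L_j=M_j/M_{j-1}$, and $\un x$ good with
respect to $\F$. Then $\un xL_j=(x_1,\ldots,x_{d_j})L_j$, and $L_j$ and $M_j$
have the same multiplicity with respect to $x_1,\ldots,x_{d_j}$. Hence
$$\ell(M/\un xM)\leqslant\ell(M_0)+\sum_{j=1}^t\ell(L_j/\un xL_j)
\leqslant\ell(M_0)+\sum_{j=1}^t\big(e(x_1,\ldots,x_{d_j};M_j)+I(L_j)\big),$$
and $I_\F(M)\leqslant\sum_jI(L_j)$.

$(ii)\Rightarrow(iii)$. By Lemma \ref{mono} the integers $\ha(\un x)$ form a
non-empty set. Choose $\un x$ attaining its maximum. By the same lemma every
$\un x(\un n)$ attains it too.

$(iii)\Rightarrow(iv)$ is clear.

$(iv)\Rightarrow(i)$. We use induction on $d$, the case $d=0$ being trivial. Let
$d>0$. After replacing $x_d$ by a power, Proposition \ref{top} applies to
$U=0:_Mx_d$ and $N=M/U$. So $N$ is generalized Cohen-Macaulay of dimension
$d>\dim U$, and it suffices to find a generalized Cohen-Macaulay filtration
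of $U$.

Write $\un y=\un x(\un n)$ and consider the exact sequence
$$H_1(\un y;N)\longrightarrow U/\un yU\longrightarrow M/\un yM
\longrightarrow N/\un yN\longrightarrow0.$$
By Remark \ref{facts}(iii), the length of the first term is at most a constant
$h$. The length of the last term is at least $e(\un y;N)=e(\un y;M)$. With
$s=\max\{0,\dim F_{d-1}\}$, formula (\ref{def}) gives
$$\ell(U/\un yU)\leqslant h+c+\sum_{i=0}^se(y_1,\ldots,y_i;F_i).$$
The right side does not involve $n_{s+1},\ldots,n_d$. It therefore bounds
$\ell(V/\fm^kV)$ for all $k$, where $V=U/(y_1,\ldots,y_s)U$. By Nakayama's
Lemma,
\begin{equation}\label{sub}
\ell(U/(y_1,\ldots,y_s)U)\leqslant h+c+\sum_{i=0}^se(y_1,\ldots,y_i;F_i).
\end{equation}

If $s=0$, then $U$ has finite length and we are done. Otherwise $U$ contains the
$s$-dimensional module $F_s=M_{t-1}$. So (\ref{sub}) shows that $\dim U=s$ and
that $x_1,\ldots,x_s$ is a system of parameters of $U$. It is good with respect
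to $\F':M_0\subset\ldots\subset M_{t-2}\subset U$, since $\un x$ is good with
respect to $\F$. As $e(y_1,\ldots,y_s;F_s)\leqslant e(y_1,\ldots,y_s;U)$,
inequality (\ref{sub}) gives $I_{\F',U}(y_1,\ldots,y_s)\leqslant h+c$ for all
$n_1,\ldots,n_s$. Thus $U$ satisfies (iv), and the inductive hypothesis
finishes the proof.
\end{proof}

Formula (\ref{one}) now yields the finite criterion \cite[Theorem 5.5]{cc2}.

\begin{corollary}
$M$ is sequentially generalized Cohen-Macaulay if and only if
$\ha(\un x)=\ha(x_1^2,\ldots,x_d^2)$ for some $\F$ and some $\un x$ which is
good with respect to $\F$.
\end{corollary}
\begin{proof}
By Theorem \ref{main} it is enough to show that the equality forces
$\ha(\un x(\un n))$ to be constant. By monotonicity it is constant on
$\{1,2\}^d$. If (\ref{one}) takes the same value at $k=1$ and $k=2$, then
$\alpha=0$ and $0:_Qx_j=0:_Qx_j^2$, so it takes this value for all $k$. We can
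thus free the exponents $n_1,\ldots,n_d$ one after another.
\end{proof}

\section{The invariant $I_\F(M)$}
It remains to identify the constant when $\F$ is a generalized Cohen-Macaulay
filtration. Write $h^j(L)=\ell(H^j_\fm(L))$. As in \cite[Section 4]{cc2}, we
break long exact sequences of local cohomology into short ones. Monotonicity
lets us choose the exponents one at a time, so the following observation is
sufficient.

\begin{lemma}\label{split}
Let $\varphi:A\to B$ be a homomorphism of finitely generated modules whose
kernel has finite length. If $\varphi$ induces zero on $H^j_\fm$ and on
$H^{j+1}_\fm$, then $h^j(\Coker\varphi)=h^j(B)+h^{j+1}(A)$.
\end{lemma}
\begin{proof}
The map $H^i_\fm(A)\to H^i_\fm(\varphi(A))$ is surjective for $i=0$ and
bijective for $i>0$. Apply the long exact sequence of
$0\to\varphi(A)\to B\to\Coker\varphi\to0$.
\end{proof}

The next statement becomes \cite[Theorem 4.3]{cc2} on collecting the indices $k$
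with $F_k=M_i$.

\begin{theorem}
Let $d>0$, let $\F$ be a generalized Cohen-Macaulay filtration of $M$, and let
$\un x$ be good with respect to $\F$. For all sufficiently large
$n_1,\ldots,n_d$,
$$\ha(\un x(\un n))=I_\F(M)=h^0(M/F_0)+
\sum_{k=1}^{d-1}\sum_{j=1}^k\binom{k-1}{j-1}h^j(M/F_k).$$
\end{theorem}
\begin{proof}
The last expression does not depend on $\un x$. By Lemma \ref{mono} it therefore
suffices to show that it equals $\ha(\un x(\un n))$ for some tuples $\un n$ with
arbitrarily large entries. Put $y_i=x_i^{n_i}$ and
$$B_l=M/(y_2,\ldots,y_l)M,\qquad
A_{k,l}=M/\big(F_k+(y_2,\ldots,y_l)M\big)\quad(1\leqslant l\leqslant k<d).$$
The module $A_{k,1}=M/F_k$ is filtered by generalized Cohen-Macaulay modules of
dimension greater than $k$, and $y_1,\ldots,y_{k+1}$ is part of a system of
parameters of each of them. By Remark \ref{facts}(iii), the modules
$H^j_\fm(M/F_k)$ for $j\leqslant k$ and $H_1(y_2,\ldots,y_{l+1};M/F_k)$ for
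$l\leqslant k$ have finite length. Hence $0:_{A_{k,l}}y_{l+1}$ has finite length.

We choose $n_2,\ldots,n_d$ in turn. Suppose that $n_2,\ldots,n_l$ have been
chosen, $l<d$, and that $H^j_\fm(A_{k,l})$ has finite length for
$l\leqslant k<d$ and $j\leqslant k-l+1$. This holds for $l=1$. Take any
$n_{l+1}$ so large that $x_{l+1}^{n_{l+1}-1}$ kills all these modules.
Multiplication by $x_{l+1}$ defines maps $A_{k,l}\to A_{k,l}$ for $k>l$ and,
since $x_{l+1}F_l=0$, a map $A_{l,l}\to B_l$. The corresponding multiplications
by $y_{l+1}$ have kernels of finite length and vanish on the local cohomology
modules just listed. Lemma \ref{split} gives
\begin{align*}
h^j(A_{k,l+1})&=h^j(A_{k,l})+h^{j+1}(A_{k,l})\qquad(k>l,\ 0\leqslant j\leqslant k-l),\\
h^0(B_{l+1})&=h^0(B_l)+h^1(A_{l,l}).
\end{align*}
The first equality allows the choice to continue, and by Pascal's rule it gives
$h^1(A_{k,k})=\sum_{j=1}^k\binom{k-1}{j-1}h^j(M/F_k)$. The second gives
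$h^0(B_d)=h^0(M)+\sum_{k=1}^{d-1}h^1(A_{k,k})$.

Finally take any $n_1$ so large that $0:_{B_d}y_1=H^0_\fm(B_d)$. The function
$\ha(\un x(\un n))$ is bounded, by the proof of $(i)\Rightarrow(ii)$ in
Theorem \ref{main}. So Lemma \ref{ab}(ii) yields
$$\ha(\un x(\un n))=\ell(C_1(\un n))=h^0(B_d)-\ell(F_0).$$
Since $h^0(M)-\ell(F_0)=h^0(M/F_0)$, this is the asserted value.
\end{proof}

\end{document}
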